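\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem*{remark}{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\mon}[1]{\langle #1\rangle}
\newcommand{\val}{\mathsf{val}}
\newcommand{\ltr}[1]{\mathtt{#1}}

\title{Liveness of Asynchronous Shared-Memory Programs:\\
A Characterization, Higher-Order Handlers, and Limits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
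\noindent
Majumdar, Thinniyam and Zetzsche characterized the classes of handler languages for which safety, termination and boundedness of asynchronous programs are decidable. For liveness they gave a necessary condition and doubted that a simple characterization exists. We give one for two broad families of classes: those with amalgamation, and those whose definable sets have polyhedral convex hulls. For every such class, fair termination, fair starvation and configuration reachability are decidable if and only if the equal-letters problem is decidable. As a main consequence, reachability is decidable for Petri nets with an infinite set of transitions definable in B\"uchi arithmetic. This gives decidable liveness for higher-order handlers that post exponentially many tasks, and an exact frontier for order-2 handlers that duplicate a closure. We also show that the known necessary condition is not sufficient, and that no decision problem about a single language characterizes liveness for all full trios.
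\end{abstract}

\section{Introduction}

An \emph{asynchronous program} may defer a call by placing it in a \emph{task buffer}. A scheduler later removes some pending task and runs its \emph{handler} to completion. The handler updates a shared state and may post further tasks. The buffer is unbounded, so the state space is infinite even when all data are finite.

The basic liveness question for such a program is whether it terminates under every fair scheduler. The answer depends on the exact numbers of posted tasks, because losing one task can turn an unfair execution into a fair one. Downward closures, which suffice for safety, are therefore of no use here.

\paragraph{State of the art}
For first-order recursive handlers, liveness is equivalent to Petri net reachability~\cite{GM12}. It is thus decidable~\cite{May81,Kos82,Lam92} and Ackermann-hard~\cite{CO21,Ler21}. The reduction uses Parikh's theorem to replace each handler by a finite-state one.

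Majumdar, Thinniyam and Zetzsche~\cite{MTZ22} let the handlers range over an arbitrary full trio $\cC$ of languages. They proved that safety and termination are decidable exactly when emptiness is decidable for $\cC$, and boundedness exactly when finiteness is. They also proved that fair termination, fair starvation and configuration reachability are decidable for the same classes. For these classes they found a necessary condition: one can decide whether a language contains a word with equally many $\ltr a$s and $\ltr b$s. The condition fails for order-2 recursion schemes. They gave no sufficient condition, and expected that there is no simple characterization.

Petri nets with infinitely many transitions were studied by Reinhardt~\cite{Rei08} and by Guttenberg, Czerwi\'nski and Lasota~\cite{GCL25}, in order to handle nested zero tests. The latter work is the closest to ours. It assumes that the sets of transitions can be effectively approximated by semilinear sets which they fill asymptotically. This excludes a handler that posts $2^n$ tasks for an arbitrary~$n$. It also requires an algorithm that computes the approximations.

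\paragraph{Contribution}
Our first result is a converse to the necessary condition of~\cite{MTZ22}. The \emph{equal-letters problem} asks whether a product of languages from $\cC$ and of their Kleene stars contains a word in which all letters occur equally often. It involves neither a buffer nor a scheduler. We show that liveness is decidable \emph{if and only if} this problem is, under either of two hypotheses (Theorem~\ref{thm:main}).

The first hypothesis is \emph{amalgamation} in the sense of~\cite{ASSZ24}. It holds for context-free grammars, Petri nets, and their pushdown and branching extensions. The second is that $\cC$ is \emph{polyhedral}: every set that is positively definable from its Parikh images has a rational polyhedron as its closed convex hull. Neither hypothesis has to hold effectively. The algorithm accesses the handlers only through trio operations and equal-letters queries.

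Second, the polyhedral case reaches beyond amalgamation. We deduce that reachability is decidable for Petri nets whose set of transitions is $k$-automatic (Corollary~\ref{cor:petri}). To our knowledge this is new. We then classify order-2 handlers that recursively duplicate a closure (Theorem~\ref{thm:dup}). If tasks are posted only through the closure, liveness is decidable exactly when all duplication factors are powers of one integer. If the recursion may also post tasks directly, any duplication makes it undecidable.

Third, we show that some hypothesis is needed. There is a full trio of order-2 languages that satisfies the necessary condition of~\cite{MTZ22} and has undecidable liveness. Moreover, the full trios with decidable liveness are not closed under union. Hence no problem about a single language plays the role for liveness that emptiness plays for safety (Theorem~\ref{thm:union}). In this precise sense, the doubt expressed in~\cite{MTZ22} was justified.

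Our algorithm follows the decomposition method for Petri net reachability~\cite{May81,Kos82,Lam92}, and cuts down sets of transitions to their faces in the spirit of~\cite{GCL25}. As in~\cite{MTZ22,Ler11}, we search for a certificate of unreachability instead of computing one. The new point is that sets of transitions need not fill anything. A few steps can be left to the equal-letters queries, however sparse the sets are, while sums of many steps fill the interior of a cone. We obtain no complexity bound, and we do not classify the full trios that satisfy neither hypothesis.

\section{Preliminaries}

\paragraph{Basic definitions}
We write $\Psi(w)\in\N^\Sigma$ for the Parikh image of a word $w\in\Sigma^*$, and $\Psi(L)$ for that of a language. For $X\subseteq\N^m$, the set of finite sums of elements of $X$ is $\mon X$. Let $\N_\omega=\N\cup\{\omega\}$, where $\omega$ exceeds every number and $\omega\pm n=\omega$. A vector $x\in\N^d$ \emph{matches} $\hat x\in\N_\omega^d$ if the two agree wherever $\hat x$ is finite. A subspace or polyhedron is \emph{rational} if it is defined by finitely many constraints with integer coefficients. We use basic facts about convex sets from~\cite{Roc70}.

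\paragraph{Language classes and full trios}
A \emph{language class} is a family of languages with finite descriptions. It is a \emph{full trio} if it is closed under rational transductions, or equivalently under homomorphisms, inverse homomorphisms and intersection with regular languages~\cite{Ber79}. We assume that these operations are effective and that the class has a nonempty member. It then effectively contains all regular languages.

\paragraph{Asynchronous programs}
We use the model of~\cite{MTZ22}. A \emph{program over} $\cC$ has a finite set $D$ of global states, an alphabet $\Sigma$ of handler names, an initial configuration, and a language $L_{s\sigma s'}\subseteq\Sigma^*$ from $\cC$ for all $s,s'\in D$ and $\sigma\in\Sigma$. Its configurations are the pairs in $D\times\N^\Sigma$. \emph{Executing} $\sigma$ is a step
\[
(s,\;m+\Psi(\sigma))\;\to\;(s',\;m+\Psi(w))\qquad\text{with } m\in\N^\Sigma \text{ and } w\in L_{s\sigma s'}.
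\]
Only the Parikh images of the handler languages matter.

\paragraph{Examples}
Consider the following order-2 handlers, where \texttt{*} is a nondeterministic choice.
\begin{verbatim}
let rec f g = if * then g () else f (fun () -> g (); g ())
let rec h g = if * then g () else (post b; h (fun () -> g (); g ()))
let s1 () = f (fun () -> post a)
let s2 () = h (fun () -> post a)
\end{verbatim}
The language of \texttt{s1} is $\{\ltr a^{2^n}\mid n\ge0\}$, and that of \texttt{s2} is $\{\ltr b^n\ltr a^{2^n}\mid n\ge 0\}$. We will see that liveness is decidable for programs that combine \texttt{s1} with first-order handlers, and undecidable for those that use \texttt{s2}.

\section{Decision Problems on Programs and Handlers}

\emph{Configuration reachability} asks whether a given configuration is reachable from the initial one. An infinite run is \emph{fair} if every name that is pending at some point is executed then or later. \emph{Fair termination} asks whether there is no fair infinite run. A fair run \emph{starves} $\sigma$ if, from some point on, $\sigma$ is always pending, and is pending at least twice whenever it is executed. \emph{Fair starvation} asks whether some fair run starves some name.

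\begin{thm}[{\cite[Section 4.3]{MTZ22}}]\label{thm:mtz}
For programs over a full trio, if one of configuration reachability, fair termination and fair starvation is decidable, then all three are.
\end{thm}

In this case we say that \emph{liveness is decidable} for the class. The reduction from configuration reachability to fair termination in~\cite{MTZ22} only adds handlers with finite languages.

\begin{defi}
The \textbf{equal-letters problem} for $\cC$ is the following. Given an alphabet $\Sigma$ and languages $L_1,\dots,L_n,K_1,\dots,K_m\subseteq\Sigma^*$ from $\cC$, does $L_1\cdots L_nK_1^*\cdots K_m^*$ contain a word in which all letters of $\Sigma$ occur equally often? Its \textbf{star-free} version is the case $m=0$.
\end{defi}

If $\cC$ is effectively closed under concatenation and star, this is a question about a single language.

A subset of $\N^m$ is \emph{definable} from $\cC$ if it is defined by a formula built with $\wedge$, $\vee$ and $\exists$ from Presburger formulas and atoms $x\in\Psi(L)$, where $L\in\cC$. It is \emph{definable with stars} if atoms $x\in\mon{\Psi(L)}$ are also allowed.

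\begin{lem}\label{lem:oracle}
If the star-free equal-letters problem is decidable for a full trio, then emptiness of definable sets is decidable. If the equal-letters problem is decidable, then so is emptiness of sets definable with stars.
\end{lem}

The routine proof is in Appendix~\ref{app:oracle}. We now state the two hypotheses.

\begin{defi}
A full trio is \textbf{polyhedral} if the closure of the convex hull of every definable set is a rational polyhedron.
\end{defi}

\begin{defi}
An \emph{amalgamation} of $X\subseteq\N^m$ is a well-quasi-order $(W,\trianglelefteq)$ together with a surjection $\val\colon W\to X$ such that, for each $w\in W$, the set
\[ P_w=\{\val(w')-\val(w)\mid w\trianglelefteq w'\} \]
is a submonoid of $\N^m$. A full trio is \textbf{amalgamating} if the Parikh image of each of its languages has an amalgamation.
\end{defi}

Typically $W$ is a set of runs, and two ways of extending a run can be combined into one. The definition keeps only the effect on Parikh images of the axioms in~\cite{ASSZ24}. They hold for context-free grammars, Petri nets and pushdown Petri nets~\cite{ASSZ24,LPSS19}, and an analogous property holds for branching Petri nets~\cite{BLS26}.

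\begin{lem}\label{lem:amalg}
Amalgamations are preserved by the following constructions.
\begin{enumerate}[(1),nosep]
\item The product order, for $X\times X'$, and the disjoint union, for $X\cup X'$.
\item Composing $\val$ with a projection.
\item Restricting $W$ to the elements whose values satisfy given linear equations.
\item Finite sequences over $W$, ordered by embedding and valued by their sums, for $\mon X$.
\end{enumerate}
In particular, every set definable from an amalgamating full trio has an amalgamation.
\end{lem}

\begin{proof}
The orders are well-quasi-orders by the lemmas of Dickson and Higman. In (1) and (2), the sets $P_w$ are unchanged, or are products or projections of monoids. In (3), $P_w$ is intersected with the solution set of the homogeneous equations. In (4), the set belonging to $w_1\cdots w_n$ is $P_{w_1}+\dots+P_{w_n}+\mon X$. Finally, $(\N,\le)$ is an amalgamation of $\N$, and every definable set arises from $\N$ and Parikh images by (1)--(3).
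\end{proof}

\section{General Decidability Results}

\begin{thm}\label{thm:main}
Let $\cC$ be a full trio that is polyhedral or amalgamating. The following are equivalent:
\begin{enumerate}[(i),nosep]
\item Liveness is decidable for asynchronous programs over $\cC$.
\item The equal-letters problem is decidable for $\cC$.
\end{enumerate}
If $\cC$ is polyhedral, they are also equivalent to:
\begin{enumerate}[(i),nosep,start=3]
\item The star-free equal-letters problem is decidable for $\cC$.
\end{enumerate}
\end{thm}

The implication (ii)$\Rightarrow$(iii) is trivial, and (i)$\Rightarrow$(ii) holds for every full trio. Indeed, take a fresh task $\ltr z$, initially the only one pending. The global state directs the program to execute $\ltr z$ once with each language $L_i\ltr z$, and any number of times with each $K_i\ltr z$. The program then enters a cycle of states that consumes each letter of $\Sigma$ once and posts nothing. It can be at the start of this cycle with only $\ltr z$ pending exactly when the instance is positive.

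The rest of this section proves the converse. We assume one of the following:
\begin{description}[nosep]
\item[(P)] $\cC$ is polyhedral and satisfies (iii).
\item[(A)] $\cC$ is amalgamating and satisfies (ii).
\end{description}
By Lemma~\ref{lem:oracle}, we can decide emptiness of definable sets, with stars in case (A). We call this procedure the \emph{oracle}.

\subsection{Nets and systems}

We allow steps to consume unboundedly many tokens as well as to produce them. A \emph{net} $N$ of dimension $d\ge0$ consists of
\begin{itemize}[nosep]
\item a finite directed multigraph with a set $Q$ of states, a source $p\in Q$ and a target $q\in Q$;
\item \emph{end vectors} $\hat x,\hat y\in\N_\omega^d$, whose $\omega$-entries are called \emph{open coordinates};
\item for each edge $t$, a language $L_t\in\cC$ over $2d$ letters and a rational subspace $H_t\subseteq\R^{1+2d}$.
\end{itemize}
Put $Y_t=\{1\}\times\Psi(L_t)$ and $X_t=Y_t\cap H_t$. The first coordinate will count steps. An edge $t$ from $r$ to $r'$ allows the steps
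\[ (r,w+u)\to(r',w+v)\qquad\text{for } w\in\N^d \text{ and } (1,u,v)\in X_t. \]
Let $R(N)$ be the set of pairs $(x,y)$ such that $x$ matches $\hat x$, $y$ matches $\hat y$, and there is a run from $(p,x)$ to $(q,y)$.

A \emph{system} $S$ consists of nets $N_1,\dots,N_l$ and a definable set $\Phi$. A \emph{solution} is a tuple $(x_i,y_i)_{i\le l}\in\Phi$ with $(x_i,y_i)\in R(N_i)$ for all $i$.

An edge $t$ is \emph{facial} if a finite sum of vectors from $Y_t$ lies in $H_t$ only when all summands do. In that case $\mon{Y_t}\cap H_t=\mon{X_t}$. A system is facial if all its edges are. This holds in particular if every $H_t$ is the whole space.

\begin{thm}\label{thm:systems}
Under (P) or (A), it is decidable whether a given facial system has a solution.
\end{thm}

A program is a net with state set $D$ and dimension $|\Sigma|$. The edge for $(s,\sigma,s')$ has the vectors $(1,\Psi(\sigma),\Psi(w))$ with $w\in L_{s\sigma s'}$. Hence Theorems~\ref{thm:systems} and~\ref{thm:mtz} complete the proof of Theorem~\ref{thm:main}.

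\subsection{Refutations}

\paragraph{Replacing a net}
Suppose a relation $R'\subseteq R(N_i)$ is given by a formula built with $\wedge,\vee,\exists$ from definable sets and relations $R(N')$ of other nets. Substitute this formula for $R(N_i)$ in $S$, move its disjunctions to the outside, and give each occurrence of a net its own variables. The result is a finite list of systems. One of them is solvable exactly when $S$ has a solution with $(x_i,y_i)\in R'$. In particular, all of them are unsolvable if $S$ is.

A net is \emph{clean} if it is strongly connected, has an edge, and all its sets $X_t$ are nonempty. A net that is not clean can be replaced with $R'=R(N)$, in one of three ways. We delete an edge with $X_t=\emptyset$. If the graph is not strongly connected, we write $R(N)$ as a finite union of compositions of single steps and of the relations of its components. If there is one state and no edge, $R(N)$ is Presburger definable. We call each of these operations \emph{cleaning}.

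We use three further kinds of relations $R'$, called \emph{reducts}.
\begin{description}
\item[(R1)] Fix an open coordinate to a given number.
\item[(R2)] For an edge $t$, a rational subspace $H$ and a bound $B$, keep the pairs joined by a run in which at most $B$ steps along $t$ use a vector outside $H$. Cut such a run at these steps. The at most $B+1$ pieces are runs of the net with $H_t$ replaced by $H_t\cap H$, for suitable sources and targets and with all coordinates open.
\item[(R3)] For a counter $i$ and a bound $B$, keep the pairs joined by a run on which counter $i$ never exceeds $B$. These are the runs of nets of dimension $d-1$ with states $Q\times\{0,\dots,B\}$. Each new edge copies an edge $t$ and prescribes values $a,b\le B$ for $u(i)$ and $v(i)$. Its language arises from $L_t$ by intersecting with the regular language that fixes these two letter counts, and then erasing the two letters. Its subspace is the preimage of $H_t$ under the linear map that extends $(n,u,v)$ by $u(i)=na$ and $v(i)=nb$.
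\end{description}

The \emph{rank} of a net is the triple
\[ \Bigl(d,\quad |Q|+\sum_t(1+\dim\operatorname{span}X_t),\quad \text{number of open coordinates}\Bigr). \]
Triples are compared lexicographically. The rank of a system is the multiset of the ranks of its nets, under the well-founded multiset order. The algorithm never computes ranks.

A \emph{face} of an edge $t$ is a rational subspace $H$ for which there is a real linear form $\psi$ with the following properties: $\psi\ge0$ on $X_t$, $\psi$ does not vanish on all of $X_t$, and $X_t\cap\ker\psi\subseteq H\subseteq\ker\psi$.

\begin{lem}\label{lem:rank}
Applied to a facial system, cleaning, (R1), (R3), and (R2) with a face $H$ of $t$ all produce facial systems of smaller rank.
\end{lem}

\begin{proof}
Cleaning lowers the second component or removes the net. (R1) lowers the third component and (R3) the first. (R2) lowers the second, because $X_t\not\subseteq H$.

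In (R3), a sum of new vectors that lies in the new subspace extends to a sum of vectors from $Y_t$ that lies in $H_t$. So the new edges are facial. In (R2), suppose a sum of vectors from $Y_t$ lies in $H_t\cap H$. All summands lie in $X_t$, as $t$ is facial. The form $\psi$ is nonnegative on each of them and vanishes on their sum. Hence it vanishes on each, and each lies in $H$.
\end{proof}

We next give two tests. Each certifies that a finite list of reducts covers all solutions, and each can be checked with the oracle.

\paragraph{The covering test}
For one net, the test takes a finite set $\cJ\subseteq Q\times\N_\omega^d$ and checks the following.
\begin{enumerate}[(a),nosep]
\item There is $(p,a)\in\cJ$ with $\hat x\le a$.
\item For each $(r,a)\in\cJ$, each edge $t$ from $r$ to $r'$ and each $(1,u,v)\in X_t$ with $u\le a$, there is $(r',a')\in\cJ$ with $a-u+v\le a'$.
\item Every element of $\cJ$ has a finite entry.
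\end{enumerate}
Condition (b) says that each $X_t$ avoids a Presburger set, so it is decidable.

Suppose the test succeeds, and let $B$ be the largest finite entry in $\cJ$. By (a) and (b), the configurations of any run from a vector matching $\hat x$ are bounded by elements of $\cJ$ whose sets of $\omega$-entries only grow. An entry that is finite in the last element is finite in all of them. So the reducts (R3) with bound $B$ cover $R(N)$. The test may also be applied to the \emph{reversed net}, in which edges are reversed, $u$ and $v$ are swapped, and $(p,\hat x)$ and $(q,\hat y)$ are swapped.

\paragraph{The counting test}
A \emph{balance} of $S$ is a tuple $z=((x_i,y_i)_i,(m_t)_t)$ of vectors of natural numbers, with one vector $m_t=(n_t,u_t,v_t)$ for each edge of each net. We require that $(x_i,y_i)_i\in\Phi$ and that, for each net $N_i$:
\begin{itemize}[nosep]
\item $x_i$ and $y_i$ match the end vectors;
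\item the numbers $n_t$ satisfy the flow equations of a path from the source to the target;
\item $y_i=x_i+\sum_t(v_t-u_t)$, where $t$ ranges over the edges of $N_i$.
\end{itemize}
Runs that witness a solution give a balance, in which $m_t$ is the sum of the vectors used along $t$. We use the term \emph{open coordinates} also for the corresponding entries of $z$.

The test takes a bound $B$ and, for each edge $t$, a finite set $\cH_t$ of rational subspaces and a monoid $M_t\supseteq X_t$. Under (P), $M_t$ must be the intersection of a subgroup of $\Z^{1+2d}$ with a rational polyhedral cone. It is then Presburger definable, and the oracle checks the inclusion. Under (A), we take $M_t=\mon{Y_t}\cap H_t$. A balance \emph{escapes} if
\begin{itemize}[nosep]
\item all its open coordinates exceed $B$, and
\item each $m_t$ is the sum of an element of $M_t$ and of at most $(B+1)|\cH_t|$ vectors from $X_t$, of which more than $B$ lie outside $H$, for each $H\in\cH_t$.
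\end{itemize}
The test succeeds if no balance escapes. This is one oracle query.

Suppose it succeeds, and take runs witnessing a solution. Their balance does not escape. So either an open coordinate is at most $B$, or for some $t$ and $H\in\cH_t$ at most $B$ steps along $t$ use a vector outside $H$. Hence the corresponding reducts (R1) and (R2) cover all solutions.

\paragraph{The algorithm}
A \emph{refutation} of $S$ is a finite tree of systems with root $S$. Each node satisfies one of two conditions. Either it has no nets and its formula $\Phi$ is false, or its children are all the systems produced by a cleaning step or by the reducts of a successful test. Refutations can be enumerated and checked, and a system with a refutation is unsolvable.

The algorithm searches concurrently for a refutation and for runs witnessing a solution. Any answer it gives is correct. It remains to show that every unsolvable facial system has a refutation.

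\subsection{Constructing runs}

A \emph{path} in a net is a sequence of consecutive edges $t$, each with a chosen vector $(1,u,v)\in X_t$. Its \emph{effect} is the sum of the differences $v-u$. A \emph{pump} is a closed path at $p$ that can be executed from some vector matching $\hat x$ and has positive effect on every coordinate where $\hat x$ is finite.

\begin{lem}\label{lem:pump}
If the covering test fails on a clean net for every $\cJ$, then the net has a pump.
\end{lem}

\begin{proof}
Let $C$ be the downward closure of the set of configurations reachable from those $(p,x)$ where $x$ matches $\hat x$. For $a\in\N_\omega^d$, write ${\downarrow}(r,a)$ for the set of configurations $(r,w)$ with $w\le a$. By Dickson's lemma, $C$ is the union of the sets ${\downarrow}(r,a)$ for $(r,a)$ in some finite set $\cJ$. Any set of this form that is contained in $C$ is directed, and so is contained in a single member of the union.

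This applies to ${\downarrow}(p,\hat x)$, which gives (a). By monotonicity of steps, it also applies to ${\downarrow}(r',a-u+v)$ in the situation of (b). So (c) must fail, and some $(r,\omega,\dots,\omega)$ belongs to $\cJ$. Following a fixed path from $r$ to $p$ shows that ${\downarrow}(p,\omega,\dots,\omega)\subseteq C$. Thus some run leads from a vector matching $\hat x$ back to $p$, with values that exceed all finite entries of $\hat x$.
\end{proof}

For an edge $t$, let $\Lambda_t$ be the group generated by $X_t$, and let $K_t$ be the closure of the convex cone generated by $X_t$. An \emph{interior sequence} consists of balances $z_1,z_2,\dots$ and numbers $\lambda_j\to\infty$ such that
\begin{itemize}[nosep]
\item every $z_j$ has $m_t\in\Lambda_t$ for all $t$;
\item $z_j/\lambda_j$ converges to a vector $h$ whose open coordinates are positive;
\item the $t$-component $h_t$ of $h$ lies in the relative interior of $K_t$, for all $t$.
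\end{itemize}

\begin{lem}\label{lem:realize}
Suppose that all nets of $S$ are clean, that all of them and their reversals have pumps, and that $S$ has an interior sequence. Then $S$ has a solution.
\end{lem}

\begin{proof}
Fix a net. We show that its component $(x,y)$ of $z_j$ lies in $R(N)$ for all large $j$. We drop the index $j$; asymptotic notation refers to $j\to\infty$. Let $\alpha$ be a pump, and let $\beta$ be the closed path at $q$ obtained by reversing a pump of the reversed net.

\emph{Step 1: finitely many transitions suffice.}
Fix an edge $t$. Choose a finite set $F_t\subseteq X_t$ that generates $\Lambda_t$ and contains the vectors used along $t$ by $\alpha$ and $\beta$. A convex set and its closure have the same relative interior. Hence, for small $\delta>0$, the vector $h_t-\delta\sum_{f\in F_t}f$ is a positive combination of finitely many vectors from $X_t$. After adding these to $F_t$, we have
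\[ h_t=\sum_{f\in F_t}\gamma_f f\qquad\text{with all }\gamma_f>0. \]
The vector $m_t-\sum_f\lfloor\gamma_f\lambda\rfloor f$ lies in $\Lambda_t$ and has norm $o(\lambda)$. Expand it in a fixed basis of $\Lambda_t$, and express each basis vector in terms of $F_t$. This writes it as an integer combination of $F_t$ with coefficients $o(\lambda)$. Therefore
\[ m_t=\sum_{f\in F_t}c_f f\qquad\text{with integers } c_f=\gamma_f\lambda+o(\lambda). \]
Now regard each pair $(t,f)$ as an edge of its own. This gives a fixed finite strongly connected graph. The vector $c$ of edge counts satisfies the flow equations from $p$ to $q$ and has effect $y-x$. Every count grows linearly in $\lambda$. Below, we also write the name of a path for its vector of edge counts.

\emph{Step 2: lifting the counters.}
There is $\varepsilon>0$ such that the open coordinates of $x$ and $y$ are eventually at least $\varepsilon\lambda$. Let $\kappa=\lfloor\eta\lambda\rfloor$, where the constant $\eta>0$ is so small that the following hold for large $j$:
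\begin{itemize}[nosep]
\item $\kappa(\alpha+\beta)\le c/2$;
\item on each counter, the total consumption of $\alpha^\kappa$ and the total production of $\beta^\kappa$ are at most $\varepsilon\lambda/2$.
\end{itemize}
Then $\alpha^\kappa$ can be executed from $x$. On the finite coordinates of $\hat x$ this holds because $\alpha$ is a pump, and on the open ones by the second condition. It leads to a vector $x'$ with all entries at least $\mu\lambda$, for a constant $\mu>0$. Symmetrically, and after decreasing $\mu$ if necessary, $\beta^\kappa$ leads to $y$ from a vector $y'$ with all entries at least $\mu\lambda$. The remaining counts $c'=c-\kappa(\alpha+\beta)\ge c/2$ satisfy the flow equations from $p$ to $q$ and have effect $y'-x'$.

\emph{Step 3: following a straight line.}
Choose constants $C$ and $U$ such that the counts in $c'$ sum to at most $C\lambda$, and no edge consumes more than $U$ from any counter. Fix an integer $M>UC/\mu$, a path $\pi$ from $p$ to $q$, and a closed path $\zeta$ at $p$ through all states.

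For large $j$, the vector $c'-\pi-M\zeta$ is a nonnegative circulation. So it is a sum $\sum_\theta k_\theta\theta$ of simple cycles. Obtain $\tau$ from $\zeta$ by inserting $\lfloor k_\theta/M\rfloor$ copies of each $\theta$. Obtain $\tau'$ from $\tau$ by inserting $k_\theta\bmod M$ further copies. The path $\tau^{M-1}\tau'\pi$ then has edge counts $c'$.

The effect of $\tau$ is $(y'-x')/M+O(1)$. Starting from $x'$, the value after $i<M$ copies of $\tau$ is therefore
\[ (1-i/M)\,x'+(i/M)\,y'+O(1), \]
and all its entries are at least $\mu\lambda-O(1)$. Each of $\tau$ and $\tau'\pi$ has length at most $C\lambda/M+O(1)$. So each consumes at most $UC\lambda/M+O(1)$ from any counter. As $UC/M<\mu$, the path can be executed from $x'$ for large $j$, and it ends in $y'$.
\end{proof}

\subsection{Finding interior sequences}

The two hypotheses enter through the next proposition.

\begin{prop}\label{prop:dichotomy}
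Let $S$ be a facial system that has at least one net and whose nets are all clean. Then $S$ has an interior sequence, or the counting test succeeds with data in which each $\cH_t$ consists of faces of $t$.
\end{prop}

\begin{proof}[Proof under (P)]
The closed convex hull of $X_t$ has the form $\operatorname{conv}(V)+\operatorname{cone}(V')$ for finite sets $V,V'$ of rational vectors. Hence $K_t=\operatorname{cone}(V\cup V')$ is a rational polyhedral cone. It is nonzero and contains no line. So there is a finite nonempty set $\Xi_t$ of integer linear forms, each nonnegative and not identically zero on $K_t$, such that the relative interior of $K_t$ is
\[ \{m\in\operatorname{span}K_t\mid \varphi(m)>0\text{ for all }\varphi\in\Xi_t\}. \]
Put $M_t=\Lambda_t\cap K_t$ and $\cH_t=\{\ker\varphi\mid\varphi\in\Xi_t\}$. The members of $\cH_t$ are faces of $t$. Suppose the test fails with these data for every $B$.

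Let $Z$ be the definable set of balances with $m_t\in M_t$ for all $t$. The \emph{depth} of $z\in Z$ is the minimum of its open coordinates and of all values $\varphi(m_t)$ with $\varphi\in\Xi_t$. A balance that escapes for $B$ lies in $Z$. Its depth exceeds $B$, because $\varphi\ge0$ on $M_t$ and $\varphi\ge1$ on $X_t\setminus\ker\varphi$. So the first coordinate is unbounded on the definable set
\[ E=\{(a,\|z\|_1)\in\N^2\mid z\in Z,\ a\le\operatorname{depth}(z)\}. \]
The closed convex hull of $E$ is a polyhedron. It therefore has a recession direction whose first coordinate is positive. For a large enough constant $C$, the form $(a,b)\mapsto Ca-b$ is then unbounded above on the hull, and hence on $E$.

We obtain balances $z_j\in Z$ with $\operatorname{depth}(z_j)\to\infty$ and $\|z_j\|_1\le C\cdot\operatorname{depth}(z_j)$. Put $\lambda_j=\|z_j\|_1$, which tends to infinity, and pass to a subsequence on which $z_j/\lambda_j$ converges. In the limit $h$, all open coordinates and all values $\varphi(h_t)$ are at least $1/C$. This is an interior sequence.
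\end{proof}

\begin{proof}[Proof under (A)]
Here $M_t=\mon{X_t}$, since $S$ is facial. Let $Z$ be the set of balances with $m_t\in M_t$ for all $t$. Lemma~\ref{lem:amalg} provides amalgamations of $\Phi$ and of each $X_t$, and from these an amalgamation $W$ of $Z$. An element of $W$ consists of a representative of a point of $\Phi$ and, for each $t$, a sequence of representatives of vectors in $X_t$. We call these vectors its \emph{$t$-summands}; their sum is $m_t$. As $W$ is well-quasi-ordered, there is a finite set $W_0\subseteq W$ such that each element of $W$ is above a member of $W_0$.

Let $w\in W_0$ and $w\trianglelefteq w'$. The $t$-component of $\val(w')-\val(w)$ is a sum of terms of two kinds. The first are the $t$-summands of $w'$ that the embedding does not hit. The second are the increments $g$ of the $t$-summands $f$ of $w$. Terms of the first kind lie in $X_t\subseteq K_t$. Terms of the second kind lie in $K_t$ as well, since $f+\N g\subseteq X_t$.

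Suppose some $w\in W_0$ has both of the following properties. Each open coordinate is positive in some element of $P_w$. For each $t$, some element of $P_w$ has its $t$-component in the relative interior of $K_t$. The sum $h\in P_w$ of these elements has all these properties at once. Then $z_j=\val(w)+jh$ with $\lambda_j=j$ is an interior sequence.

Otherwise, one of two cases holds for each $w\in W_0$.
\begin{enumerate}[(1)]
\item Some open coordinate vanishes on $P_w$. It then has the same value in all elements above $w$.
\item For some $t$, no $t$-component of an element of $P_w$ lies in the relative interior of $K_t$. Choose finitely many such components that span the same space as all of them. Their sum is again such a component, so it lies on the relative boundary of $K_t$. Take a supporting linear form $\psi\ge0$ that vanishes at this sum but not on all of $K_t$. It vanishes on each chosen component, and hence on all $t$-components of $P_w$.

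The subspace $H=\operatorname{span}(X_t\cap\ker\psi)$ is rational, so it is a face of $t$. For $w\trianglelefteq w'$, the form $\psi$ vanishes on each term of the sum described above. So every $t$-summand of $w'$ that is not hit lies in $H$. The number of $t$-summands of $w'$ outside $H$ is thus at most the number of $t$-summands of $w$.
\end{enumerate}
Let $\cH_t$ collect the faces of $t$ found in case (2). Let $B$ bound the finitely many constants from both cases. If a balance escaped, its decomposition would give an element of $W$ with all open coordinates above $B$, and with more than $B$ of its $t$-summands outside $H$ for every $t$ and $H\in\cH_t$. Such an element is above no member of $W_0$. So the test succeeds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:systems}]
We show by induction on the rank that every unsolvable facial system $S$ has a refutation. This is clear if $S$ has no nets. Otherwise, suppose that all nets are clean and that no covering test succeeds, in either direction. By Lemma~\ref{lem:pump}, all nets and their reversals have pumps. By Lemma~\ref{lem:realize}, $S$ has no interior sequence. By Proposition~\ref{prop:dichotomy}, the counting test succeeds with faces.

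Hence a cleaning step, a covering test, or a counting test with faces always applies. The resulting systems are unsolvable, and by Lemma~\ref{lem:rank} they are facial and of smaller rank. By induction they have refutations, and so does $S$.
\end{proof}

\section{Higher-Order Asynchronous Programs}

\subsection{Automatic handlers}

Fix $k\ge2$. A set $X\subseteq\N^m$ is \emph{$k$-automatic} if a finite automaton accepts the base-$k$ representations of its members, read as words of digit vectors with any number of leading zeros. These are the sets definable in B\"uchi arithmetic. They include the Presburger sets, are effectively closed under first-order definitions, and have decidable emptiness~\cite{BHMV94}.

For $X\subseteq\N^m$, let $B_X=\{\ltr a_1^{x_1}\cdots\ltr a_m^{x_m}\mid x\in X\}$. For a family $\mathcal X$ of such sets, the images $T(B_X)$ of these languages under rational transductions form a full trio, which we call the trio \emph{generated} by $\mathcal X$. By Parikh's theorem, the set
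\[ \{(x,\Psi(w))\mid T\text{ maps }\ltr a_1^{x_1}\cdots\ltr a_m^{x_m}\text{ to }w\} \]
is effectively semilinear. So the sets definable from this trio are effectively first-order definable from addition and the members of $\mathcal X$. Let $\cA_k$ be the trio generated by the $k$-automatic sets. Its definable sets are effectively $k$-automatic.

\begin{lem}\label{lem:auto}
The closed convex hull of a $k$-automatic set $X$ is a rational polyhedron.
\end{lem}

\begin{proof}
Take an automaton for $X$ with $n$ states that reads the most significant digits first. Write $[s]$ for the vector represented by a word $s$. An accepted word of length at least $n$ factors as $uvw$, where $|uv|\le n$, $v$ is nonempty, and every $uv^jw$ is accepted. With $\delta=[uv]-[u]\in\N^m$, we have
\[ [uv^{j+1}w]-[uv^jw]=k^{|w|+j|v|}\,\delta. \]
So $\delta$ is zero or a recession direction of the closed convex hull. The vectors $\delta$ obtained in this way form a finite set $\Delta$. Let $V$ be the finite set of vectors represented by accepted words of length less than $n$. The case $j=0$ and induction on the length give $X\subseteq V+\operatorname{cone}(\Delta)$. Hence the closed convex hull is $\operatorname{conv}(V)+\operatorname{cone}(\Delta)$.
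\end{proof}

Thus $\cA_k$ is polyhedral. Its star-free equal-letters problem asks for nonemptiness of a $k$-automatic set, so (P) holds. The class is not amalgamating: an infinite set with an amalgamation contains an infinite arithmetic progression, and the powers of $k$ do not. Theorems~\ref{thm:main} and~\ref{thm:systems} now give the following.

\begin{cor}\label{cor:auto}
Liveness is decidable for asynchronous programs whose handlers have $k$-automatic Parikh images, given by automata.
\end{cor}

\begin{cor}\label{cor:petri}
Given $k$-automatic sets $I,F\subseteq\N^d$ and $X\subseteq\N^d\times\N^d$, it is decidable whether some vector in $F$ can be reached from some vector in $I$ by steps $w+u\to w+v$ with $w\in\N^d$ and $(u,v)\in X$.
\end{cor}

For example, with $k=2$, a transition may move any power of two tokens between two places. It may also consume $x$ and $y$ tokens and produce their bitwise exclusive or.

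\subsection{Handlers that duplicate a closure}

Let $J$ be a finite nonempty set of positive integers. A \emph{$J$-duplicator} is a finite set of mutually recursive procedures, each with one parameter $g$ of type $\mathsf{unit}\to\mathsf{unit}$. A procedure chooses nondeterministically among its rules, which have the forms
\[
F\,g\;=\;F'\,(\mathsf{fun}\ ()\to\underbrace{g();\dots;g()}_{j\text{ times}};\ \mathsf{post}\ w)
\qquad\text{and}\qquad
F\,g\;=\;g(),
\]
with $j\in J$ and $w\in\Sigma^*$. A start procedure is called with the closure that does nothing. The language of the duplicator consists of the words posted by its terminating executions. In an \emph{eager} $J$-duplicator, a rule of the first form may also post a fixed word before its recursive call. Both kinds are order-2 programs, and both generate all finite languages. The handler \texttt{s1} corresponds to a $\{2\}$-duplicator, and \texttt{s2} to an eager one.

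\begin{thm}\label{thm:dup}
Consider configuration reachability and fair termination.
\begin{enumerate}[(1),nosep]
\item For programs whose handlers are $J$-duplicators, both are decidable if all members of $J$ are powers of one integer, and both are undecidable otherwise.
\item For programs whose handlers are eager $J$-duplicators, both are decidable if $J=\{1\}$, and both are undecidable otherwise.
\end{enumerate}
\end{thm}

For the negative parts, we use the simulation of zero tests by multiplication triples, due to Czerwi\'nski, Lasota, Lazi\'c, Leroux and Mazowiecki~\cite{CLLLM21}.

\begin{lem}\label{lem:triples}
Let $\Theta$ be the set of values that three chosen coordinates $(b,c,e)$ take on the tuples in $\Psi(L_1)\times\dots\times\Psi(L_n)$ that satisfy a given system of linear equations. Suppose that $e=bc$ on $\Theta$, and that $\min(b,c)$ is unbounded on $\Theta$. Then configuration reachability and fair termination are undecidable for programs whose handler languages are finite or are renamed copies of the $L_i$.
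\end{lem}

\begin{proof}
Handlers with finite languages can simulate any Petri net with control states~\cite{GM12}. To fire a transition, the program consumes a control task, consumes the input tokens one by one, and posts the output tokens together with the control task. We describe such a net, with a target in which all its counters are zero.

First, one initially pending task for each $L_i$ is executed, over disjoint alphabets. The net moves the posted tokens one at a time into counters for the two sides of each equation, and into counters $\beta,x_0,\delta$. It then decrements the two sides of each equation simultaneously. The counters for the posted tokens and for the equations are never used again. So in a run to the target, this phase ends with $(\beta,x_0,\delta)=(b,c,2bc)$ for some $(b,c,bc)\in\Theta$, and every triple in $\Theta$ is possible.

Next, the net simulates a given two-counter machine on counters $x_1,x_2$. Increments take a token from $x_0$ and decrements return one, so $x_0+x_1+x_2=c$ throughout. A zero test of $x_1$ decrements $\beta$ and runs four loops in turn. They move tokens
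\[ x_2\to x_1,\qquad x_0\to x_2,\qquad x_2\to x_0,\qquad x_1\to x_2, \]
and each iteration decrements $\delta$. The first two loops together run at most $c-x_1$ times, where $x_1$ is the value before the test. The last two run at most $c$ times. So $\delta$ drops by at most $2c$. It can drop by exactly $2c$ if and only if $x_1=0$, and in that case $x_0,x_1,x_2$ get their old values back. Tests of $x_2$ are symmetric.

When the machine halts, the net moves tokens from $x_1$ and $x_2$ to $x_0$, performs any number of further tests, and empties $x_0$. A run to the target performs exactly $b$ tests and lowers $\delta$ by $2bc$. Hence all its tests are correct, and the machine halts. Conversely, a halting computation gives a run to the target once $b$ and $c$ are large enough. So configuration reachability is undecidable. The claim for fair termination follows from the remark after Theorem~\ref{thm:mtz}.
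\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dup}]
If all members of $J$ are powers of $k$, then $J$-duplicators have effectively $k$-automatic Parikh images; see Appendix~\ref{app:dup}. An eager $\{1\}$-duplicator has the Parikh image of a regular language. Corollary~\ref{cor:auto} applies in both cases.

Suppose the members of $J$ are not powers of one integer. Then $J$ contains multiplicatively independent $i,j\ge2$. Consider the duplicator that first puts a single $\ltr a$ into the closure. It then duplicates with factor $i$ one or more times, adding a single $\ltr b$ at the last of these steps. Finally it duplicates with factor $j$ any number of times. Exchanging $i$ and $j$ gives a second duplicator. Their Parikh images are
\[ \{(i^nj^m,\;j^m)\mid n\ge1,\ m\ge0\}\qquad\text{and}\qquad\{(i^nj^m,\;i^n)\mid n\ge0,\ m\ge1\}. \]
Equating the first coordinates forces the exponents to agree. This yields the triples $(i^n,j^m,i^nj^m)$ for $n,m\ge1$, so Lemma~\ref{lem:triples} applies.

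Finally, if $J$ contains some $j\ge2$, an eager $J$-duplicator generates $\{\ltr b^n\ltr a^{j^n}\mid n\ge0\}$. Take three copies, with exponents $n,m,n'$, and the equation $n'=n+m$. This yields the triples $(j^n,j^m,j^{n+m})$, and Lemma~\ref{lem:triples} applies again.
\end{proof}

\section{Limits of a Characterization}

We first show that the hypothesis cannot be removed from the implication (iii)$\Rightarrow$(i) of Theorem~\ref{thm:main}. The condition of~\cite{MTZ22} is the special case of (iii) with one language and two letters, so it is not sufficient either.

\begin{thm}\label{thm:semenov}
There is a full trio of indexed languages for which the star-free equal-letters problem is decidable and liveness is undecidable.
\end{thm}

\begin{proof}
Take the trio generated by $X=\{(n,2^n)\mid n\ge0\}$. The language $B_X$ is indexed, and the indexed languages form a full trio. Each instance of the star-free problem translates into a sentence about $(\N,+,n\mapsto2^n)$, and this structure has a decidable first-order theory~\cite{Sem84}. Liveness is undecidable by Lemma~\ref{lem:triples}, with the triples $(2^n,2^m,2^{n+m})$.
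\end{proof}

One might hope that a harder question about handler languages works for all classes. The next result excludes this for questions about a single language. Note that a finite union of full trios is again a full trio, where each description records the class it comes from.

\begin{thm}\label{thm:union}
Liveness is decidable for each of $\cA_2$, $\cA_3$ and $\cA_6$, and undecidable for their union.
\end{thm}

\begin{proof}
The first part is Corollary~\ref{cor:auto}. Let $V_k(e)$ be the largest power of $k$ that divides $e\ge1$. The graph of $V_k$ is $k$-automatic, and the set of powers of $6$ is $6$-automatic. The conditions that $e$ is a power of $6$, $b=V_2(e)$ and $c=V_3(e)$ define the triples $(2^n,3^n,6^n)$. So Lemma~\ref{lem:triples} applies.
\end{proof}

\begin{cor}
Let $\Pi$ be any decision problem whose instances consist of one language and further finite data. Then it is false that, for every full trio $\cC$, liveness is decidable for $\cC$ if and only if $\Pi$ is decidable for $\cC$.
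\end{cor}

\begin{proof}
Otherwise $\Pi$ would be decidable for $\cA_2$, $\cA_3$ and $\cA_6$. It would then be decidable for their union, and so would liveness.
\end{proof}

This covers emptiness, finiteness, simultaneous unboundedness, and intersection with a Petri net language. It also explains why the equal-letters problem in Theorem~\ref{thm:main} takes several languages as input.

\begin{thebibliography}{99}\small

\bibitem{ASSZ24} A.~Anand, S.~Schmitz, L.~Sch\"utze, and G.~Zetzsche. Verifying unboundedness via amalgamation. In \emph{LICS}, 2024.

\bibitem{Ber79} J.~Berstel. \emph{Transductions and Context-Free Languages}. Teubner, 1979.

\bibitem{BLS26} C.~Bizi\`ere, J.~Leroux, and G.~Sutre. Bridging the gap between plain VASS and branching VASS. arXiv:2609.15869, 2026.

\bibitem{BHMV94} V.~Bruy\`ere, G.~Hansel, C.~Michaux, and R.~Villemaire. Logic and $p$-recognizable sets of integers. \emph{Bull. Belg. Math. Soc.}, 1(2), 1994.

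\bibitem{CLLLM21} W.~Czerwi\'nski, S.~Lasota, R.~Lazi\'c, J.~Leroux, and F.~Mazowiecki. The reachability problem for Petri nets is not elementary. \emph{J. ACM}, 68(1), 2021.

\bibitem{CO21} W.~Czerwi\'nski and {\L}.~Orlikowski. Reachability in vector addition systems is Ackermann-complete. In \emph{FOCS}, 2021.

\bibitem{GM12} P.~Ganty and R.~Majumdar. Algorithmic verification of asynchronous programs. \emph{ACM Trans. Program. Lang. Syst.}, 34(1), 2012.

\bibitem{GCL25} R.~Guttenberg, W.~Czerwi\'nski, and S.~Lasota. Reachability and related problems in vector addition systems with nested zero tests. In \emph{LICS}, 2025.

\bibitem{Kos82} S.~R. Kosaraju. Decidability of reachability in vector addition systems. In \emph{STOC}, 1982.

\bibitem{Lam92} J.-L. Lambert. A structure to decide reachability in Petri nets. \emph{Theor. Comput. Sci.}, 99(1), 1992.

\bibitem{Ler11} J.~Leroux. Vector addition system reachability problem: a short self-contained proof. In \emph{POPL}, 2011.

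\bibitem{Ler21} J.~Leroux. The reachability problem for Petri nets is not primitive recursive. In \emph{FOCS}, 2021.

\bibitem{LPSS19} J.~Leroux, M.~Praveen, Ph.~Schnoebelen, and G.~Sutre. On functions weakly computable by pushdown Petri nets and related systems. \emph{Log. Methods Comput. Sci.}, 15(4), 2019.

\bibitem{MTZ22} R.~Majumdar, R.~S. Thinniyam, and G.~Zetzsche. General decidability results for asynchronous shared-memory programs: higher-order and beyond. \emph{Log. Methods Comput. Sci.}, 18(4), 2022. arXiv:2101.08611.

\bibitem{May81} E.~W. Mayr. An algorithm for the general Petri net reachability problem. In \emph{STOC}, 1981.

\bibitem{Rei08} K.~Reinhardt. Reachability in Petri nets with inhibitor arcs. \emph{Electron. Notes Theor. Comput. Sci.}, 223, 2008.

\bibitem{Roc70} R.~T. Rockafellar. \emph{Convex Analysis}. Princeton University Press, 1970.

\bibitem{Sem84} A.~L. Semenov. Logical theories of one-place functions on the set of natural numbers. \emph{Math. USSR-Izv.}, 22(3), 1984.

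\end{thebibliography}

\appendix

\section{Proof of Lemma~\ref{lem:oracle}}\label{app:oracle}

Replace each Presburger subformula by a disjunction of existentially quantified systems of linear equations. Move all disjunctions to the outside, and give each atom its own variables. Emptiness then reduces to finitely many questions of the following form. Are there vectors $x_i\in\Psi(M_i)$ that satisfy equations $\ell_j=\ell'_j$ for $1\le j\le r$?

Here $r\ge1$, and the $\ell_j$ and $\ell'_j$ are linear forms with coefficients in $\N$. Each $M_i$ is a language from $\cC$ or, if stars are allowed, the star of one. Unconstrained variables and the constant $1$ are represented by the regular languages $\ltr a^*$ and $\{\ltr a\}$.

Take the alphabet of letters $\ltr p_j,\ltr q_j$ for $1\le j\le r$. Let $h_i$ be the homomorphism that maps a letter of $M_i$ to the word $\prod_j\ltr p_j^{a_j}\ltr q_j^{a'_j}$, where $a_j$ and $a'_j$ are the coefficients of its variable in $\ell_j$ and $\ell'_j$. Consider
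\[ h_1(M_1)\cdots h_n(M_n)\;\{\ltr p_1\ltr q_1,\dots,\ltr p_r\ltr q_r\}^*. \]
The last factor is regular. It can equalize all letter counts exactly when the preceding factors contribute equally many $\ltr p_j$ and $\ltr q_j$ for every $j$. That is, the language contains a word with equal letter counts exactly when the equations are solvable. Homomorphisms commute with stars, and the order of the factors does not affect letter counts. So this is an instance of the equal-letters problem, and it is star-free if no $M_i$ is starred. \qed

\section{Parikh Images of Duplicators}\label{app:dup}

Let all members of $J$ be powers of $k\ge2$. A rule with factor $k^e$ and word $w$ changes the Parikh image $v$ of the word posted by the closure to $k^ev+\Psi(w)$. Split the rule into $e$ edges that multiply by $k$, followed by one edge that adds $\Psi(w)$. This gives a finite automaton. An accepting path with $n$ multiplications has the value $\sum_{i=0}^nk^is_i$, where $s_i$ is the sum of the additions made while exactly $i$ multiplications remain.

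For states $r,r'$, the sums along multiplication-free paths from $r$ to $r'$ form an effectively semilinear set. Write it as a finite union of linear sets $\ell=b_\ell+\mon{P_\ell}$, where the name $\ell$ also records $r$ and $r'$. The sequences $\ell_0\cdots\ell_n$ that arise from accepting paths by choosing $s_i\in\ell_i$ form a regular language. For a fixed such sequence, the possible values are exactly the vectors
\[ \sum_\ell\Bigl(A_\ell\,b_\ell+\sum_{p\in P_\ell}N_{\ell,p}\;p\Bigr),\qquad\text{where } A_\ell=\sum_{i\,:\,\ell_i=\ell}k^i. \]
Here $N_{\ell,p}$ ranges over the nonnegative multiples of the least power $k^i$ with $\ell_i=\ell$, and is zero if $\ell$ does not occur.

An automaton that reads the least significant digits first can guess $\ell_0\cdots\ell_n$. It checks the digits of each $A_\ell$, and checks that the digits of $N_{\ell,p}$ are zero before the first occurrence of $\ell$. So the tuples of these numbers form a $k$-automatic set. The Parikh image of the duplicator is a linear image of this set, and is therefore effectively $k$-automatic. \qed

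\end{document}
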